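\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{Square-free values of a polynomial in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a variance asymptotic and a Gaussian law in short intervals for the square-free values of any fixed polynomial for which these values have the expected density. Without that hypothesis, we show that the error term in their count is $\Omega(x^{1/12-\epsilon})$.
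\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix an integer $k\geq2$ and a non-constant $f\in\Z[t]$ without repeated roots. Let $r$ be the number of irreducible factors of $f$ over $\Q$, let $\varrho(q)$ count the roots of $f$ modulo $q$, and assume that $\varrho(p^k)<p^k$ for all primes $p$. It is conjectured that
\[
E(x):=\#\{1\leq n\leq x: f(n)\text{ is $k$-free}\}-\fS x=o(x),
\qquad\text{where}\quad \fS:=\prod_p\left(1-\frac{\varrho(p^k)}{p^k}\right).
\]
By the work of Hooley \cite{Hoo67} this holds when the irreducible factors have degree at most $k+1$. For $k=2$, Granville \cite{Gra} deduced it from the abc-conjecture, and a proof for irreducible quartics is announced in \cite{OAI}.

We are concerned with the fluctuations in short intervals,
\[
\Delta(x,H):=E(x+H)-E(x).
\]
For $f(t)=t$ and $k=2$, Hall \cite{Hall} proved that
\begin{equation}\label{eq:hall}
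\frac1X\sum_{x\leq X}\Delta(x,H)^2\sim\frac{\zeta(3/2)}{\pi}\prod_p\left(1-\frac3{p^2}+\frac2{p^3}\right)H^{1/2}
\end{equation}
when $H\to\infty$ and $H\leq X^{2/9-\epsilon}$. Gorodetsky--Matom\"aki--Radziwi\l\l--Rodgers \cite{GMRR} enlarged the range to $H\leq X^{6/11-\epsilon}$. Gorodetsky--Mangerel--Rodgers \cite{GMR} proved a Gaussian law for $H=X^{o(1)}$ and extended it to $B$-free integers. In all these results one residue class is removed for each modulus.

For several residue classes, asymptotics have been obtained with other kinds of averaging. Parry \cite{Par} evaluated the variance of $k$-free tuples $(n+h_1,\ldots,n+h_r)$ in arithmetic progressions, summed over all moduli up to a bound. Simhi \cite{Sim} found the limit law of $E(x)$ for a polynomial with random coefficients. His limiting variance is constructed by a martingale argument, which uses the independence of the reductions of the polynomial modulo different primes. To our knowledge, the analogue of \eqref{eq:hall} has remained open for every fixed $f$ of degree at least $2$, including $t^2+1$ and $t(t+1)$.

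With the positive numbers $M(a)$ given explicitly in \eqref{eq:Ma}, define
\[
\gamma_f:=\frac{2\fS^2}{\pi^2k^{r-1}}\int_0^\infty\sin^2(\pi t^{-k})\,\mathrm dt\ \sum_{a=1}^\infty\frac{M(a)}{a^{2-1/k}}\in(0,\infty).
\]

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$ and let the integers $X,H$ tend to infinity in such a way that
\begin{equation}\label{eq:range}
H^{2-1/k}\left(X^{-1/3+\epsilon}+\frac{|E(2X)|}{X}\right)\to0.
\end{equation}
\begin{enumerate}
\item We have
\[
\frac1X\sum_{x\leq X}\Delta(x,H)^2\sim\gamma_fH^{1/k}(\log H)^{r-1}.
\]
\item Assume also that $H=X^{o(1)}$, and choose $x$ uniformly from $\Z\cap[1,X]$. Then the finite-dimensional distributions of
\[
t\mapsto\frac{\Delta(x,\lfloor tH\rfloor)}{(\gamma_fH^{1/k}(\log H)^{r-1})^{1/2}}
\]
converge to those of fractional Brownian motion with Hurst parameter $1/(2k)$. In particular, the value at $t=1$ converges in law to a standard Gaussian.
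\end{enumerate}
\end{theorem}

\begin{remark}[The range of $H$]
Take $k=2$. For $t^2+1$ and $t(t+1)$ one has $E(x)\ll x^{2/3+\epsilon}$ by Estermann \cite{Est} and Carlitz \cite{Car}, so the first part holds in Hall's range $H\leq X^{2/9-\epsilon}$. For irreducible cubics it holds for $H\leq X^\delta$ with some $\delta>0$, because Reuss \cite{Reu} obtained a power saving for $E(x)$. Whenever $E(x)=o(x)$, both parts hold if $H$ grows slowly enough. Conversely, the identity
\[
\frac1X\sum_{x\leq X}\Delta(x,H)=\frac{HE(X)}{X}+O\left(\frac{H^2}{X}\right)
\]
shows that the variance asymptotic for slowly growing $H$ implies $E(x)=o(x)$. Thus some hypothesis on $E$ is needed unless one proves the conjecture itself.
\end{remark}

For $f(t)=t$, Evelyn--Linfoot \cite{EL} used the zeros of $\zeta$ to prove that $E(x)=\Omega(x^{1/(2k)})$. No comparable Dirichlet series is available for general $f$, and we know of no earlier lower bound by a power of $x$ in degree at least $2$. The next result is unconditional in every degree.

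\begin{theorem}\label{thm:omega}
For every $\epsilon>0$ and all large integers $X$ we have
\[
\frac1X\sum_{n\leq X}E(n)^2\gg X^{1/(3k)-\epsilon}.
\]
In particular, $E(x)=\Omega(x^{1/(6k)-\epsilon})$.
\end{theorem}

Both theorems rest on an asymptotic for the mean square over $d$ of the Weyl sums $S(a,d^k)$, where
\[
S(a,q):=\sum_{\substack{\nu\bmod q\\ q\mid f(\nu)}}e(a\nu/q).
\]
There is no averaging over $a$ to exploit, since $a=1$ carries a positive proportion of the variance. Opening the square produces pairs of roots $\nu\neq\nu'$, whose trivial contribution exceeds the main term by a power of a logarithm. Hooley's method \cite{Hoo64}, developed by Fouvry--Michel \cite{FM} and Kowalski--Soundararajan \cite{KS}, controls the phases at the small primes of $d$ and yields upper bounds. An asymptotic requires control of the large primes as well.

Our main step is to split off a small constant from each local factor of $|S(a,d^k)|^2$, in the spirit of Doeblin's minorisation for Markov chains. A prime at which the constant is selected carries no phase of its own. A bounded number of such primes then equidistributes the phases at all the other primes simultaneously, by Bourgain's multilinear estimate \cite{Bou08,Bou15}. The terms with too few such primes are negligible because the splitting decreases the mean absolute value of the local factor.

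\begin{notation}
The letter $p$ denotes a prime, $e(t)=\mathrm e^{2\pi it}$, and $\omega(n)$ is the number of primes dividing $n$. We write $\overline u$ for the inverse of $u$ to the relevant modulus, and $\langle v\rangle$ for the mean of a function $v$ on $(\Z/p^k\Z)^\times$. Put $\varrho_p=\varrho(p^k)$, and let $\fd$ be the product of $k$, the leading coefficient of $f$ and the discriminant of $f$. Implied constants may always depend on $f,k$ and $\epsilon$.
\end{notation}

\section{Preparations}
For an integer $a\neq0$ and $u\in(\Z/p^k\Z)^\times$ define
\[
w_p(u):=\one_{p^k\nmid a}\frac{|S(a\overline u^k,p^k)|^2}{(1-\varrho_pp^{-k})^2},\qquad
W_a(d):=\mu(d)^2\prod_{p\mid d}w_p(d/p),\qquad
m_p:=\frac{\varrho_p}{(1-\varrho_pp^{-k})^2}.
\]
If $p\nmid\fd$ then, by Hensel's lemma, $\varrho_p=\varrho(p)$ and the roots of $f$ modulo $p^k$ are distinct modulo $p$. Hence $w_p$ is bounded uniformly in $p$ and $a$, and the prime ideal theorem gives
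\begin{equation}\label{eq:mertens}
\sum_{p\leq D}\frac{m_p}p=r\log\log D+O(1).
\end{equation}
Call $p$ \emph{good} if $p\nmid a\fd$. For good $p$ we have
\begin{equation}\label{eq:expand}
w_p(u)=m_p+(1-\varrho_pp^{-k})^{-2}\sum_{\nu\neq\nu'}e\left(\frac{a(\nu-\nu')\overline u^k}{p^k}\right),
\end{equation}
where $\nu,\nu'$ run over the roots modulo $p^k$, and $p\nmid a(\nu-\nu')$. Multiplying $\overline u$ by $1+p^{k-1}t$ multiplies $\overline u^k$ by $1+kp^{k-1}t$. Averaging over $t$ shows that
\begin{equation}\label{eq:complete}
\sum_{u\in(\Z/p^k\Z)^\times}e(h\overline u^k/p^k)=0\qquad\text{if }p\nmid hk.
\end{equation}
Thus $\langle w_p\rangle=m_p$ for good $p$.

\begin{lemma}\label{lem:split}
There exist $c\in(0,1)$ and $p_0$, depending only on $f$ and $k$, such that
\[
\langle|w_p-c|\rangle\leq m_p-c/2
\]
for every good $p>p_0$ with $\varrho_p\geq1$.
\end{lemma}
\begin{proof}
Since $|w_p-c|=w_p-c+2\max\{c-w_p,0\}$, it suffices to show that $w_p(u)<c$ for at most a quarter of all $u$. This is clear when $\varrho_p=1$, so let $n=\varrho_p\geq2$. On each coset $\{\overline u(1+p^{k-1}t):t\in\mathbb F_p\}$ the Weyl sum takes the form
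\[
\Phi(t)=\sum_{j=1}^nb_je(g_jt/p),\qquad |b_j|=1,
\]
with distinct $g_j\in\mathbb F_p$. Suppose that $\mathcal A=\{t:|\Phi(t)|<\sqrt c\}$ has more than $p/4$ elements. Applying Cauchy's inequality $n-1$ times, we find that a proportion at least $4^{-2^{n-1}}$ of all $(t,s_2,\ldots,s_n)\in\mathbb F_p^n$ satisfy
\[
t+\sum_{j\in J}s_j\in\mathcal A\qquad\text{for every }J\subset\{2,\ldots,n\}.
\]
Let $T_s$ denote translation by $s$. The operator $\prod_{j\geq2}(T_{s_j}-e(g_js_j/p))$ annihilates every term of $\Phi$ except the first. Hence each such tuple satisfies
\[
\prod_{j=2}^n|e((g_1-g_j)s_j/p)-1|\leq2^{n-1}\sqrt c.
\]
One of the factors is then at most $2c^{1/(2n-2)}$, which happens for a proportion $O(c^{1/(2n-2)}+1/p)$ of the tuples. As $n\leq\deg f$, this is a contradiction when $c$ is small and $p$ is large.
\end{proof}

The next lemma combines the decomposition used by Shiu \cite{Shiu} with Hooley's averaging over residue classes \cite{Hoo64}. Related bounds appear in \cite{FM,KS}.

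\begin{lemma}\label{lem:upper}
Let $B\geq1$, and for each $p$ let $v_p:(\Z/p^k\Z)^\times\to[0,B]$ be any function. For $D\geq2$ we have
\[
\sum_{d\leq D}\mu(d)^2\prod_{p\mid d}v_p(d/p)\ll\frac D{\log D}\exp\left(\sum_{p\leq D}\frac{\langle v_p\rangle}p\right),
\]
where the implied constant depends only on $B$ and $k$.
\end{lemma}
\begin{proof}
We may assume that $D$ is large. Put $y=D^{1/(8k)}$. List the primes of $d$ in increasing order, let $m$ be the longest initial product not exceeding $y^2$, and write $d=mn$. Let $s\geq0$ be the least integer such that all primes of $n$ exceed $y^{1/(s+1)}$. Then $\omega(n)\leq8k(s+1)$. If $s\geq1$, then $m>y$ and all primes of $m$ are at most $y^{1/s}$.

Fix $m$ and $s$. The product $\prod_{p\mid m}v_p(nm/p)$ depends only on $n$ modulo $m^k$, and its mean over the reduced classes is $v(m):=\prod_{p\mid m}\langle v_p\rangle$. Since $D/m^{k+1}\geq D^{5/8}$, the upper bound sieve shows that each reduced class contains
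\[
\ll\frac{(s+1)D}{m\varphi(m^k)\log D}
\]
admissible $n\leq D/m$. The sum in the lemma is therefore
\[
\ll\frac D{\log D}\sum_{s\geq0}(s+1)B^{8k(s+1)}\sum_m\frac{\mu(m)^2v(m)}m,
\]
with $m$ restricted as above. For $s=0$ the inner sum is at most $\Pi:=\exp(\sum_{p\leq D}\langle v_p\rangle/p)$. For $s\geq1$ put $\sigma=Cs/\log y$, where $C=\log(2B^{8k})$. Rankin's trick bounds the inner sum by
\[
y^{-\sigma}\prod_{p\leq y^{1/s}}\left(1+\frac{\langle v_p\rangle p^\sigma}p\right)
\leq\mathrm e^{-Cs}\,\Pi\exp\left(B\sum_{p\leq y^{1/s}}\frac{p^\sigma-1}p\right)\ll\mathrm e^{-Cs}\,\Pi,
\]
because $p^\sigma-1\ll\sigma\log p$ in this range. The sum over $s$ converges.
\end{proof}

Taking $v_p=w_p$ and using \eqref{eq:mertens}, we obtain
\begin{equation}\label{eq:uniform}
\sum_{d\leq D}W_a(d)\ll|a|^\epsilon D(\log2D)^{r-1}
\end{equation}
uniformly for $a\neq0$ and $D\geq1$.

\section{Passage to the model}
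Give $\widehat\Z=\prod_p\Z_p$ its Haar probability measure. For $x\in\widehat\Z$, and in particular for $x\in\Z$, let $\eta(x)=1$ if $p^k\nmid f(x)$ for all $p$, and let $\eta(x)=0$ otherwise. The formula $\Delta(x,H)=\sum_{n\leq H}(\eta(x+n)-\fS)$ extends $\Delta$ to $\widehat\Z$. We write
\[
\|g\|^2=\int_{\widehat\Z}|g|^2,\qquad\|g\|_X^2=\frac1X\sum_{x\leq X}|g(x)|^2,\qquad V(H)=\|\Delta(\cdot,H)\|^2,
\]
and we define
\[
\lambda_Y(x):=\sum_{d\leq Y,\ d^k\mid f(x)}\mu(d).
\]
Note that $\varrho(d^k)\ll d^\epsilon$ for square-free $d$.

\begin{lemma}\label{lem:trunc}
For an integer $X\geq8$ and $Y=X^{1/3}$ we have
\[
\sum_{n\leq X}|\eta(n)-\lambda_Y(n)|^2\ll|E(X)|+X^{2/3+\epsilon}\qquad\text{and}\qquad\|\eta-\lambda_Y\|^2\ll X^{-1/3+\epsilon}.
\]
\end{lemma}
\begin{proof}
Let $\eta_Y(n)$ be the indicator of the condition that $p^k\nmid f(n)$ for all $p\leq Y$. If $\eta_Y(n)\neq\lambda_Y(n)$, then $d^k\mid f(n)$ for some square-free $d>Y$ composed of primes $p\leq Y$. Passing to a divisor, we may assume that $d\leq Y^2$. The number of such $n\leq X$ is at most
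\[
\sum_{Y<d\leq Y^2}\mu(d)^2\varrho(d^k)\left(\frac X{d^k}+1\right)\ll X^{2/3+\epsilon}.
\]
We have $\lambda_Y(n)\ll X^\epsilon$ except at the $O(1)$ integer roots of $f$, where $|\lambda_Y(n)|\leq Y$. Hence
\[
\sum_{n\leq X}|\eta_Y(n)-\lambda_Y(n)|\leq\sum_{n\leq X}|\eta_Y(n)-\lambda_Y(n)|^2\ll X^{2/3+\epsilon}.
\]
Counting in residue classes gives $\sum_{n\leq X}\lambda_Y(n)=\fS X+O(X^{2/3+\epsilon})$. Since $\eta_Y-\eta$ takes only the values $0$ and $1$, it follows that
\[
\sum_{n\leq X}|\eta_Y(n)-\eta(n)|^2=\sum_{n\leq X}(\eta_Y(n)-\eta(n))=-E(X)+O(X^{2/3+\epsilon}).
\]
This proves the first bound. Almost everywhere on $\widehat\Z$ we have $\eta-\lambda_Y=\sum_{d>Y}\mu(d)\one_{d^k\mid f}$. Squaring and grouping the terms by their least common multiple gives
\[
\|\eta-\lambda_Y\|^2\leq\sum_{n>Y}\frac{\mu(n)^23^{\omega(n)}\varrho(n^k)}{n^k}\ll Y^{-1+\epsilon}.\qedhere
\]
\end{proof}

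\begin{lemma}\label{lem:transfer}
Let $Z(x)=\sum_{n\leq X}z_n(\eta(x+n)-\fS)$, where $\sum|z_n|\ll H$. Let $\Psi(x)=\sum_\theta\psi_\theta e(\theta x)$ be a finite sum over rationals $\theta$ with denominator at most $J$, where $\sum|\psi_\theta|\leq J$. Then
\[
\|Z-\Psi\|_X=\|Z-\Psi\|+O\left(H\left(X^{-1/3+\epsilon}+\frac{|E(2X)|}X\right)^{1/2}+J^2X^{-1/3}\right).
\]
\end{lemma}
\begin{proof}
Put $Y=(2X)^{1/3}$, and define $Z'$ by replacing $\eta$ with $\lambda_Y$ in $Z$. By Lemma \ref{lem:trunc} and the triangle inequality, both $\|Z-Z'\|_X$ and $\|Z-Z'\|$ are admissible.

For square-free $d,d'$, the conditions $d^k\mid f(x+n)$ and $d'^k\mid f(x+n')$ define at most $\varrho(d^k)\varrho(d'^k)$ residue classes. Along any residue class, $e(\theta x)$ has period at most $J$. Thus the means of
\[
\lambda_Y(x+n)\lambda_Y(x+n'),\qquad\lambda_Y(x+n)e(\theta x),\qquad e((\theta-\theta')x)
\]
over $x\leq X$ differ from their integrals by $O(Y^{2+\epsilon}/X)$, $O(JY^{1+\epsilon}/X)$ and $O(J^2/X)$, respectively. The same holds when a factor $\lambda_Y$ is replaced by $\fS$. Expanding the square, we obtain
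\[
\|Z'-\Psi\|_X^2-\|Z'-\Psi\|^2\ll X^{-1+\epsilon}(H^2Y^2+J^4),
\]
which suffices.
\end{proof}

The following formula is the counterpart for a fixed polynomial of the expansions in \cite{GMR,Sim}.

\begin{lemma}\label{lem:parseval}
For every integer $H\geq1$ we have
\begin{equation}\label{eq:V}
V(H)=\frac{2\fS^2}{\pi^2}\sum_{a=1}^\infty\frac1{a^2}\sum_{d=1}^\infty W_a(d)\sin^2\left(\frac{\pi aH}{d^k}\right).
\end{equation}
\end{lemma}
\begin{proof}
The function $\eta$ is the product of the independent functions
\[
\one_{p^k\nmid f(x)}=1-\frac{\varrho_p}{p^k}-\frac1{p^k}\sum_{0<b<p^k}\overline{S(b,p^k)}\,e(bx/p^k).
\]
Its Fourier coefficients are therefore supported on the classes $\theta=a/d^k\bmod1$ with $d$ square-free and $p^k\nmid a$ for all $p\mid d$. Here $d$ and $a\bmod d^k$ are determined by $\theta$. By the Chinese remainder theorem,
\begin{equation}\label{eq:fourier}
|\widehat\eta(a/d^k)|^2=\fS^2W_a(d)d^{-2k}.
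\end{equation}
Parseval's identity gives
\[
V(H)=\sum_{\theta\neq0}|\widehat\eta(\theta)|^2\frac{\sin^2(\pi H\theta)}{\sin^2(\pi\theta)}.
\]
Now insert $\sin^{-2}(\pi\theta)=\pi^{-2}\sum_{j\in\Z}(\theta+j)^{-2}$ and use $W_{-a}=W_a$. The terms $d=1$ in \eqref{eq:V} vanish.
\end{proof}

\section{Multilinear sums}
\subsection{Prerequisites}
We use two results from the literature. The first is a theorem of Bourgain \cite{Bou08}, in the form stated in \cite[Lemma 3]{Bou15}. For every $\gamma>0$ there exist $\epsilon_0,\tau>0$ and an integer $K\geq2$ with the following property. Let $y_1,\ldots,y_K$ be independent random variables in $\Z/q\Z$ such that
\begin{equation}\label{eq:spread}
\max_\xi\mathbb P(y_i\equiv\xi\bmod q_1)<q_1^{-\gamma}\qquad\text{whenever }q_1\mid q\text{ and }q_1>q^{\epsilon_0}.
\end{equation}
Then for all $h$ coprime to $q$ one has
\begin{equation}\label{eq:bourgain}
\E\,e(hy_1\cdots y_K/q)\ll_\gamma q^{-\tau}.
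\end{equation}
We take $\gamma=1/(16k)$, so that $K,\epsilon_0$ and $\tau$ depend only on $k$.

The second is the Siegel--Walfisz theorem for a fixed normal number field $F$, see Goldstein \cite{Gol}. If $A>0$ and $\psi$ is a non-principal ray class character of $F$ whose modulus has norm at most $(\log y)^A$, then
\begin{equation}\label{eq:SW}
\sum_{N\mathfrak p\leq y}\psi(\mathfrak p)\ll_{F,A}y(\log y)^{-A}.
\end{equation}
From now on $F$ is the splitting field of $f$. For $\alpha\in(0,1)$ and large $D$ we put
\[
\cP:=\{D^\alpha<p\leq D:p\text{ splits completely in }F\}.
\]

\subsection{Large moduli}
The proof of the next lemma follows \cite[\S2]{Bou15}, where Karatsuba's amplification is applied to inverse squares. We need it for all $k$, and for moduli as small as a power of $\log D$. It is essential that $K$ does not depend on $\alpha$.

\begin{lemma}\label{lem:box}
Let $\alpha\in(0,1)$ and $A_0=16k/\epsilon_0$. There exists $\sigma=\sigma(\alpha,k)>0$ such that the following holds for all large $D$. Assume that $(\log D)^{A_0}\leq q\leq D^k$ and $\gcd(h,q)=1$. For $1\leq i\leq K$ let $M_i\in[D^\alpha,D]$, and let $\cP_i$ be a set of primes in $(M_i,2M_i]$ not dividing $q$. Then
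\[
\sum_{p_1\in\cP_1,\ldots,p_K\in\cP_K}e\left(h\,\overline{p_1\cdots p_K}^{\,k}/q\right)\ll M_1\cdots M_K\,q^{-\sigma}.
\]
\end{lemma}
\begin{proof}
Choose the $p_i$ independently and uniformly among all primes in $(M_i,2M_i]$ not dividing $q$. There are $\gg M_i/\log D$ of these. Put $x_i=\overline{p_i}^{\,k}$ and $l=\lceil1/\alpha\rceil$. Let $y_i$ be a sum of $l$ independent copies of $x_i$ minus a sum of $l$ further copies. It suffices to bound
\[
R:=\E\,e(hx_1\cdots x_K/q)\prod_i\one_{\cP_i}(p_i).
\]
Applying H\"older's inequality and expanding the power of the mean over $p_1$, we get
\[
|R|^{2l}\leq\E_{y_1}\left|\E_{x_2,\ldots,x_K}e(hy_1x_2\cdots x_K/q)\right|.
\]
The $2l$-th power of the right-hand side is at most
\[
\E_{y_1,x_3,\ldots,x_K}\left|\E_{x_2}e(hy_1x_2\cdots x_K/q)\right|^{2l}=\E\,e(hy_1y_2x_3\cdots x_K/q).
\]
Repeating this for the remaining variables gives $|R|^{(2l)^K}\leq\E\,e(hy_1\cdots y_K/q)$. By \eqref{eq:bourgain}, the lemma follows with $\sigma=\tau(2l)^{-K}$ once we verify \eqref{eq:spread}.

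Write $M=M_i$, and let $q_1\mid q$ with $q_1>q^{\epsilon_0}\geq(\log D)^{16k}$. Assume first that $q_1<M^{4k}$. A unit modulo $q_1$ has at most $2k^{\omega(q_1)}$ $k$-th roots. Conditioning on all but one of the summands of $y_i$, we find that
\[
\mathbb P(y_i\equiv\xi\bmod q_1)\ll k^{\omega(q_1)}\left(\frac1{q_1}+\frac1M\right)\log D\ll q_1^{-1/(8k)}.
\]
This is enough for large $D$.

Assume next that $q_1\geq M^{4k}$. Let $j\geq1$ be maximal with $M^{4kj}\leq q_1$; then $j\leq l$. We condition on all but $j$ positive and $j$ negative summands. By Cauchy's inequality, $\mathbb P(y_i\equiv\xi\bmod q_1)$ is at most the probability that $2j$ independent copies $\ell_1,\ldots,\ell_{2j}$ of $p_i$ satisfy
\[
\ell_1^{-k}+\cdots+\ell_j^{-k}\equiv\ell_{j+1}^{-k}+\cdots+\ell_{2j}^{-k}\pmod{q_1}.
\]
After clearing denominators, the two sides differ by at most $2j(2M)^{k(2j-1)}<M^{4kj}$. The congruence is thus an equality in $\Q$. The primes exceed $j$, so comparing valuations shows that $(\ell_{j+1},\ldots,\ell_{2j})$ is a permutation of $(\ell_1,\ldots,\ell_j)$. For large $D$ this has probability at most $M^{-j/2}$, which is less than $q_1^{-1/(16k)}$ because $q_1<M^{8kj}$.
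\end{proof}

\subsection{All moduli}
\begin{lemma}\label{lem:multi}
Fix $\alpha\in(0,1)$ and $A>0$. Let $q\leq D^k$ and $\gcd(h,q)=1$, and assume that $\ell^k\,\|\,q$ for some prime $\ell\nmid\fd$. For large $D$ and all $N\leq D$ we have
\[
\sum_{\substack{p_1,\ldots,p_K\in\cP,\ p_i\nmid q\\p_1\cdots p_K\leq N}}e\left(h\,\overline{p_1\cdots p_K}^{\,k}/q\right)\ll_{\alpha,A}\frac N{(\log D)^A}.
\]
\end{lemma}
\begin{proof}
We may assume that $N\geq D^\alpha$. Put $L=\log D$ and $A_1=\max\{A_0,(A+K(A+1))/\sigma\}$.

Suppose that $q\geq L^{A_1}$. Split the range of each $p_i$ into $O(L^{A+1})$ intervals of the form $(M,(1+L^{-A})M]$. By Lemma \ref{lem:box}, the boxes contained in the region $p_1\cdots p_K\leq N$ contribute $\ll L^{K(A+1)}Nq^{-\sigma}\leq NL^{-A}$. For the remaining tuples the product lies in an interval of length $O(NL^{-A})$, and each integer arises from at most $K!$ tuples.

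Suppose that $q<L^{A_1}$. Expand $u\mapsto e(h\overline u^k/q)$ in Dirichlet characters $\chi$ modulo $q$; the coefficients have modulus at most $1$. By \eqref{eq:complete} and the Chinese remainder theorem, only characters whose conductor is divisible by $\ell$ occur. The prime $\ell$ is unramified in $F$, so the field cut out by such a $\chi$ is not contained in $F$. Hence $\chi\circ N_{F/\Q}$ is non-principal. For $D^\alpha\leq y\leq D$, the bound \eqref{eq:SW} now gives
\[
\sum_{p\in\cP,\ p\leq y}\chi(p)=\frac1{[F:\Q]}\sum_{D^\alpha<N\mathfrak p\leq y}\chi(N\mathfrak p)+O(\sqrt y)\ll yL^{-A-A_1}.
\]
Apply this to the sum over $p_1$ with $y=N/(p_2\cdots p_K)$, and use $\sum_{p\in\cP}1/p\ll_\alpha1$.
\end{proof}

\section{Mean square of the Weyl sums}
Fix $a\neq0$. Put $w_p^\flat=m_p$ if $p$ is good and $w_p^\flat=w_p$ otherwise, and let
\[
W_a^\flat(d):=\mu(d)^2\prod_{p\mid d}w_p^\flat(d/p).
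\]

\begin{lemma}\label{lem:flat}
As $D\to\infty$ we have
\[
\sum_{d\leq D}\left(W_a(d)-W_a^\flat(d)\right)=o\left(D(\log D)^{r-1}\right).
\]
\end{lemma}
\begin{proof}
Fix $\alpha\in(0,1)$. Take $D$ so large that every $p\in\cP$ is good and exceeds $p_0$. Such $p$ have $\varrho_p=\deg f$. With $c$ as in Lemma \ref{lem:split}, put $v_p=w_p-c\one_\cP(p)$ and $v_p^\flat=w_p^\flat-c\one_\cP(p)$. For square-free $d$ we have
\begin{equation}\label{eq:doeblin}
W_a(d)=\sum_{\substack{d=bn\\p\mid b\Rightarrow p\in\cP}}c^{\omega(b)}\prod_{p\mid n}v_p(d/p),
\end{equation}
and the same identity holds for $W_a^\flat$ and $v_p^\flat$.

The terms of \eqref{eq:doeblin} with $\omega(b)<K$ have total modulus at most
\[
4^K\prod_{p\mid d}\left(|v_p(d/p)|+\frac c4\one_\cP(p)\right).
\]
By Lemma \ref{lem:split}, the factor at $p\in\cP$ has mean at most $m_p-c/4$. At any other good prime it has mean $m_p$. Both statements remain true for $v_p^\flat$, since $m_p\geq1>c$ on $\cP$. Chebotarev's theorem gives $\sum_{p\in\cP}1/p\to\log(1/\alpha)/[F:\Q]$. By Lemma \ref{lem:upper} and \eqref{eq:mertens}, for large $D$ these terms contribute
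\begin{equation}\label{eq:few}
\ll_a\alpha^{c/(4[F:\Q])}D(\log D)^{r-1},
\end{equation}
with an implied constant independent of $\alpha$.

If $\omega(b)\geq K$, then $b$ has exactly $\omega(b)!/(\omega(b)-K)!$ representations $b=p_1\cdots p_Kb'$. This number depends only on $b'$. The remaining terms therefore contribute at most
\[
\sum_{b'n\leq D}\mu(b'n)^2\left|\sum_{p_1,\ldots,p_K}\left(\prod_{p\mid n}v_p(ub'n/p)-\prod_{p\mid n}v_p^\flat(ub'n/p)\right)\right|
\]
in modulus. Here the $p_i\in\cP$ are distinct and coprime to $b'n$, and $u=p_1\cdots p_K$ is at most $N:=D/(b'n)$.

Fix $b'$ and $n$. Each factor $v_p(ub'n/p)$ is a linear combination of functions $e(h\overline u^k/p^k)$, whose coefficients have total modulus at most some $B=B(f,k)$. Multiply out the first product, using \eqref{eq:expand} at the good primes. The terms in which the constant is chosen at every good prime cancel against the second product. What remains is a linear combination of functions $e(h\overline u^k/q)$, where
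\[
\gcd(h,q)=1,\qquad q\mid n^k,\qquad\ell^k\,\|\,q\ \text{ for some good prime }\ell.
\]
Its coefficients have total modulus at most $B^{\omega(n)}$.

For each of these functions we relax the condition that the $p_i$ be distinct and coprime to $b'n$ to the condition $p_i\nmid q$. The tuples added have $p_i=p_j$ for some $i\neq j$, or $p_i\mid b'n$ for some $i$. There are $O_\alpha(ND^{-\alpha})$ of them. Lemma \ref{lem:multi} now bounds the whole contribution by
\[
\ll_{\alpha,A}\frac D{(\log D)^A}\sum_{b'n\leq D}\frac{B^{\omega(n)}}{b'n}\ll D(\log D)^{B+1-A}.
\]
Take $A=B+2$, let $D\to\infty$, and then let $\alpha\to0$ in \eqref{eq:few}.
\end{proof}

Let $Q=\prod_{p\mid a\fd}p^k$, and let $G$ be the subgroup of $(\Z/Q\Z)^\times$ generated by the good primes with $\varrho_p>0$. Define
\begin{equation}\label{eq:Ma}
M(a):=C_a\sum_{b\mid Q}\frac{\mu(b)^2}{b\,|G|}\sum_{u\in G}\prod_{p\mid b}w_p(ub/p),\qquad
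C_a:=\frac1{(r-1)!}\prod_p\left(1-\frac1p\right)^r\left(1+\one_{p\nmid Q}\frac{m_p}p\right).
\end{equation}
The product converges by the prime ideal theorem. All terms of the sum are non-negative, and the term $b=1$ shows that $M(a)\geq C_a>0$.

\begin{lemma}\label{lem:mean}
For fixed $a\neq0$ we have $\sum_{d\leq D}W_a(d)\sim M(a)D(\log D)^{r-1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flat} we may replace $W_a$ by $W_a^\flat$. Write a square-free $d$ as $bn$, where $b\mid Q$ and $\gcd(n,Q)=1$. Then
\[
W_a^\flat(d)=\Phi_b(n)\prod_{p\mid n}m_p,\qquad\text{where}\quad\Phi_b(n):=\prod_{p\mid b}w_p(nb/p).
\]
We expand $\Phi_b$ in Dirichlet characters $\chi$ modulo $Q$. Let $F_1,\ldots,F_r$ be the number fields defined by the irreducible factors of $f$. For good $p$ they have in total $\varrho_p$ prime ideals of norm $p$. Hence
\[
\prod_{p\nmid Q}\left(1+\frac{\chi(p)m_p}{p^s}\right)=U_\chi(s)\prod_{i=1}^rL(s,\chi\circ N_{F_i/\Q}),
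\]
where $U_\chi$ is an Euler product converging absolutely for $\Re(s)>1/2$. The pole at $s=1$ has order $r$ if $\chi$ is trivial on $G$, and smaller order otherwise. In the first case the left-hand side is the same as for the principal character. Perron's formula and the convexity bound give
\[
\sum_{n\leq y}\mu(n)^2\chi(n)\prod_{p\mid n}m_p=\left(\one_{\chi|_G=1}C_a+o(1)\right)y(\log y)^{r-1}.
\]
The coefficients in $\Phi_b$ of the characters trivial on $G$ add up to the mean of $\Phi_b$ over $G$. Taking $y=D/b$ and summing over $b$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:V}
As $H\to\infty$ we have $V(H)\sim\gamma_fH^{1/k}(\log H)^{r-1}$. Moreover, put $D=H^{1/k}$. For large $H$, the terms of \eqref{eq:V} outside the range
\[
a\leq T,\qquad D/T\leq d\leq DT
\]
contribute at most $\delta(T)V(H)$, where $\delta(T)\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Let $D_a=a^{1/k}D$ and $\phi(t)=\sin^2(\pi t^{-k})$, so that $\phi(t)\ll\min\{1,t^{-4}\}$. The inner sum in \eqref{eq:V} is $\sum_dW_a(d)\phi(d/D_a)$. Let $U\geq1$. By \eqref{eq:uniform} and a dyadic decomposition, the terms with $d\leq D_a/U$ or $d>UD_a$ contribute
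\begin{equation}\label{eq:tails}
\ll U^{-1}a^{1/k+\epsilon}D(\log H)^{r-1}
\end{equation}
to it, uniformly in $a$ and $U$. For fixed $a$ and $U$ we evaluate the other terms by Lemma \ref{lem:mean} and partial summation. Letting $U\to\infty$, we get
\[
\sum_dW_a(d)\phi(d/D_a)\sim M(a)a^{1/k}D(\log D)^{r-1}\int_0^\infty\phi(t)\,\mathrm dt.
\]
The case $U=1$ of \eqref{eq:tails} bounds the complete inner sum, and $\sum_aa^{-2+1/k+\epsilon}$ converges. Dominated convergence gives the first claim, together with the convergence of the series defining $\gamma_f$. The second claim follows from \eqref{eq:tails}.
\end{proof}

\begin{remark}
For $f(t)=t$ and $k=2$ we have $\int_0^\infty\phi=\pi/2$ and
\[
M(a)=\prod_p\left(1-\frac1p\right)\left(1+\frac{\one_{p^2\nmid a}}{p(1-p^{-2})^2}\right).
\]
Summing over $a$ recovers the constant in \eqref{eq:hall}.
\end{remark}

\section{Gaussian moments}
Fix $T\geq1$ and keep the notation $D=H^{1/k}$. Let $\Theta_T$ be the set of rationals $a/d^k$ such that
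\[
0<|a|\leq T,\qquad D/T\leq d\leq DT,\qquad\mu(d)^2=1,\qquad p^k\nmid a\ \text{ for all }p\mid d.
\]
As in \cite{GMR}, the moments are governed by vanishing sums of such fractions. Since our numerators are bounded, these sums can be counted directly. Call a tuple \emph{primitive} if its sum is zero and no non-empty proper subsum is zero.

\begin{lemma}\label{lem:count}
For each $s\geq3$ there exists $\delta>0$ such that $\Theta_T^s$ contains $O_{s,T}(D^{s/2-\delta})$ primitive tuples.
\end{lemma}
\begin{proof}
Fix the numerators $a_1,\ldots,a_s$. For non-empty $I\subset\{1,\ldots,s\}$, let $g_I$ be the product of the primes that divide $d_i$ exactly for $i\in I$. Then $d_i=\prod_{I\ni i}g_I$. A prime dividing only one $d_i$ would survive in the denominator of the sum, so $g_I=1$ when $|I|=1$.

Restrict the other $g_I$ to dyadic intervals $[N_I,2N_I)$, at the cost of a factor $(\log D)^{O(1)}$. Then $\prod_IN_I^{|I|}\ll D^s$, and in particular $\prod_IN_I\ll D^{s/2}$. Choose $J$ with $N_J$ maximal, so that $N_J\gg D^{2^{-s}}$. If $J=\{1,\ldots,s\}$, the number of tuples is
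\[
\ll\prod_IN_I\ll D^{s/2}N_J^{1-s/2}\leq D^{s/2}N_J^{-1/2}.
\]
Otherwise, fix all $g_I$ with $I\neq J$. The equation $\sum_ia_i/d_i^k=0$ becomes $Rg_J^{-k}+R'=0$, where the two terms are the subsums over $J$ and over its complement. The rationals $R,R'$ do not depend on $g_J$, and they are non-zero by primitivity. Thus $g_J$ is determined, and there are $O(D^{s/2}/N_J)$ tuples.
\end{proof}

Fix real numbers $\beta_1,\ldots,\beta_m$ and $0<t_1<\cdots<t_m$. Put $H_i=\lfloor t_iH\rfloor$ and
\[
Z(x):=\sum_i\beta_i\Delta(x,H_i),\qquad Z_T(x):=\sum_{\theta\in\Theta_T}\widehat Z(\theta)e(\theta x).
\]
The elements of $\Theta_T$ are $O_T(1/H)$, so they are distinct modulo $1$ for large $H$. The function $Z_T$ is real-valued. By \eqref{eq:fourier}, for $\theta=a/d^k\in\Theta_T$ we have
\begin{equation}\label{eq:coeff}
\widehat Z(\theta)\ll|\widehat\eta(\theta)|/|\theta|\ll W_a(d)^{1/2}\ll_TD^\epsilon.
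\end{equation}

\begin{lemma}\label{lem:moments}
Let $\mu_j$ be the $j$-th moment of a standard Gaussian. For fixed $T$ and $j$ we have
\[
\int_{\widehat\Z}Z_T^j=\mu_j\|Z_T\|^j+o\left(V(H)^{j/2}\right).
\]
Furthermore, $\limsup_{H\to\infty}\|Z-Z_T\|^2/V(H)\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
For large $H$, the integral is the sum of $\prod_i\widehat Z(\theta_i)$ over the tuples in $\Theta_T^j$ with sum zero. There are $\mu_j$ perfect matchings of $\{1,\ldots,j\}$. For each of them, the tuples whose matched entries are opposite contribute $\|Z_T\|^j$. A tuple compatible with two matchings has at most $j/2-1$ distinct values $|\theta_i|$, so there are $O(D^{j/2-1})$ such tuples.

A tuple with sum zero that is compatible with no matching splits into primitive tuples, one of which has length at least $3$. There are $O(D)$ primitive pairs. By Lemma \ref{lem:count}, the number of these tuples is therefore $O(D^{j/2-\delta})$ for some $\delta>0$. The first claim follows from \eqref{eq:coeff} and $V(H)\gg D$.

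In the derivation of \eqref{eq:V}, the frequencies outside $\Theta_T$ produce only terms with $a>T$ or $d\notin[D/T,DT]$. The second claim thus follows from the triangle inequality and Lemma \ref{lem:V}, applied to each $H_i$.
\end{proof}

\section{Conclusion of the proofs}
\subsection{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:transfer} with $\Psi=0$ and the hypothesis \eqref{eq:range} give
\[
\|\Delta(\cdot,H)\|_X=V(H)^{1/2}+o\left(H^{1/(2k)}\right).
\]
The first part now follows from Lemma \ref{lem:V}.

For the second part, translation invariance of Haar measure yields
\[
\int_{\widehat\Z}\Delta(x,H_i)\Delta(x,H_j)\,\mathrm dx=\frac{V(H_i)+V(H_j)-V(|H_i-H_j|)}2.
\]
By Lemma \ref{lem:V} we deduce that
\[
\frac{\|Z\|^2}{V(H)}\to\varsigma^2:=\frac12\sum_{i,j}\beta_i\beta_j\left(t_i^{1/k}+t_j^{1/k}-|t_i-t_j|^{1/k}\right).
\]
This is the variance of the corresponding linear combination for fractional Brownian motion with Hurst parameter $1/(2k)$.

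Fix $T$ and $j$. The denominators of the frequencies of $Z_T^j$, and the total modulus of its coefficients, are $H^{O(1)}=X^{o(1)}$. Hence its mean over $x\leq X$ equals its integral up to $o(1)$. The ratio $\|Z_T\|^2/V(H)$ is bounded, so Lemma \ref{lem:moments} and the method of moments give
\[
\frac1X\sum_{x\leq X}\exp\left(\frac{iZ_T(x)}{\sqrt{V(H)}}\right)=\exp\left(-\frac{\|Z_T\|^2}{2V(H)}\right)+o(1).
\]
By Lemma \ref{lem:transfer} with $\Psi=Z_T$, replacing $Z_T$ by $Z$ on the left-hand side costs at most $\|Z-Z_T\|V(H)^{-1/2}+o(1)$. We let $T\to\infty$ and use the second claim of Lemma \ref{lem:moments}. The mean of $\exp(iZ/\sqrt{V(H)})$ therefore tends to $\exp(-\varsigma^2/2)$. The $\beta_i$ are arbitrary, so L\'evy's continuity theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:omega}}
We have $|E(n)-E(n-1)|\leq1$. If $|E(X)|>X^{2/3}$, it follows that $\sum_{n\leq X}E(n)^2\gg X^2$, which is more than enough. We may thus assume that $|E(X)|\leq X^{2/3}$, and also that $\epsilon$ is small.

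Put $Y=X^{1/3}$ and $D=X^{1/(3k)-\epsilon}$. Let $\theta=d^{-k}$, where $d$ is square-free and $1<d\leq D$. Splitting into residue classes, as in the proof of Lemma \ref{lem:transfer}, gives
\[
\sum_{n\leq X}(\lambda_Y(n)-\fS)e(-\theta n)=X\widehat{\lambda_Y}(\theta)+O(Y^{1+\epsilon}d^k).
\]
The function $\eta-\lambda_Y$ is integer-valued, so its modulus is at most its square. Lemma \ref{lem:trunc} then allows us to replace $\lambda_Y$ by $\eta$ on both sides:
\[
\sum_{n\leq X}(\eta(n)-\fS)e(-\theta n)=X\widehat\eta(\theta)+O(X^{2/3+\epsilon}).
\]
By partial summation, the left-hand side equals
\[
(1-e(-\theta))\sum_{n\leq X}E(n)e(-\theta n)+O(|E(X)|).
\]
We multiply by $d^k$ and use \eqref{eq:fourier} to obtain
\[
X^2W_1(d)\ll\left|\sum_{n\leq X}E(n)e(-n/d^k)\right|^2+X^{4/3+2\epsilon}D^{2k}.
\]
The last term is at most $X^{2-2\epsilon}$. The points $d^{-k}$ are $D^{-k-1}$-spaced modulo $1$, and $D^{k+1}\leq X$. Summing over $d$, and applying Lemma \ref{lem:mean} on the left and the large sieve inequality on the right, we find that
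\[
X^2D\ll X\sum_{n\leq X}E(n)^2+X^{2-2\epsilon}D.
\]
For large $X$ this gives $X^{-1}\sum_{n\leq X}E(n)^2\gg D$. \qed

\end{document}
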